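\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\title{Prime tilings of a triangle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beeson and Ro\c{s}u proved that a triangle can be cut into a prime number $N>3$ of
congruent triangles only when it is a right triangle similar to the pieces, with legs in
a ratio $e:f$ where $N=e^2+f^2$. We give a shorter proof. The two difficult shapes,
$(\beta,\beta,3\alpha)$ and $(2\alpha,\beta,\alpha+\beta)$, are settled by one lemma,
which rests on the fact that a staircase has more inner corners than outer corners. The
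other shapes with incommensurable angles are settled by signed perimeters. We assume no
theorem on the rationality of the tile. The only tiling results quoted are the classical
ones on tiles similar to the tiled triangle and on tiles with commensurable angles.
\end{abstract}

\maketitle

\section{Introduction}

A triangle $T$ is \emph{$N$-tiled} by a triangle $R$ if it is the union of $N$
non-overlapping congruent copies of $R$, called \emph{tiles}. Tiles may be turned over,
and a vertex of one may lie inside an edge of another. We write $\alpha,\beta,\gamma$
for the angles of $R$ and $a,b,c$ for the opposite sides. The angles are
\emph{commensurable} if all three lie in $\Q\pi$.

Erd\H{o}s problem 634 asks which $N$ occur. For primes, Beeson and Ro\c{s}u \cite{BR}
found the answer: $2$, $3$, and the primes congruent to $1$ modulo $4$. They also showed
that for a prime $N>3$ the triangles $T$ and $R$ must be similar right triangles. We
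prove the same statement (Theorem~\ref{thm:main}). When the angles are incommensurable
and $T$ is not similar to $R$, the plan is as follows.
\begin{itemize}
\item Counting angles leaves one shape with a right-angled tile, and thirteen others.
\item A signed perimeter, which is additive over tiles, excludes the right-angled tile
and attaches two integers to each of the thirteen shapes.
\item These integers and a look at the boundary of $T$ exclude eleven of the thirteen.
\item For the last two we take the largest stack of parallelograms in a corner of angle
$\beta$, and show that there is not enough room for it.
\end{itemize}

\section{Prior results}

We use two published theorems.

\begin{theorem}[Snover, Waiveris and Williams \cite{SWW}]\label{thm:rep}
If $T$ is $N$-tiled by a triangle similar to $T$, then $N$ is a square, or $N$ is three
times a square, or $T$ is a right triangle with legs in the ratio $e:f$, where $e,f$ are
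positive integers with $e^2+f^2=N$.
\end{theorem}

\begin{theorem}[{Laczkovich \cite[Theorems 5.1 and 5.3]{L95}, \cite[Theorem 3.3]{L12}}]
\label{thm:comm}
Let $R$ have commensurable angles and tile a triangle $T$ not similar to $R$. Then either
$R$ has angles $(\alpha,\beta,\pi/2)$ and $T$ has angles $(\beta,\beta,2\alpha)$, or $R$
has angles $(\pi/6,\pi/6,2\pi/3)$ and $T$ is equilateral.
\end{theorem}

The proof in \cite{BR} uses both of these. It also uses Laczkovich's list of
incommensurable shapes, the rationality theorem of Beeson and Zhang \cite{BZ}, and
non-primality theorems for particular shapes due to Beeson \cite{Beq,Biso,B3} and
Bonfioli \cite{Bon}. None of those is assumed here. (The gap in \cite{L12} reported in
\cite{BZ} concerns incommensurable angles, and we do not use that part.)

Several of our tools are borrowed, although we prove them. The list of shapes in
Lemma~\ref{lem:shapes} is Laczkovich's \cite[Theorem 4.1]{L95}. The functional $\Phi$
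below goes back to Hadwiger and Glur \cite{HG}, and was applied to these tilings in
\cite{L12,BZ}. Integrality conditions like those of Lemma~\ref{lem:table} appear as the
coloring equations of \cite{Beq,B3}; as we recall, Bonfioli's argument also uses signed
sums over directions. Formulas for $N$ like those in Table~\ref{tab} are found in
\cite{B3,Z,BR}. Counting $\gamma$ angles along a side is a device of Beeson's.

The closest predecessor of our main lemma, Lemma~\ref{lem:corner}, is the analysis of
runs of $c$ edges in \cite{BR}. From that paper we take the observation that a short row
of $b$ edges can be matched only by $b$ edges, and the gluing step of
Section~\ref{sec:tri}. The new idea is to take a maximal stack, with both orientations
of the tile allowed, and count its corners. This replaces the relation lattice, the
trapezoid lemma and the two lemmas on runs in \cite{BR}.

\section{Some lemmas about a tile with incommensurable angles}

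In this section $T$ is $N$-tiled by $R$, the angles of $R$ are incommensurable, and $T$
is not similar to $R$.

\subsection{Angles}

\begin{lemma}\label{lem:shapes}
The angles of $R$ can be named so that $\alpha$ and $\beta$ are linearly independent over
$\Q$, no tile has its $\gamma$ angle at a vertex of $T$, and either
\begin{itemize}
\item[(i)] $\gamma=\pi/2$ and $T$ has angles $(\beta,\beta,2\alpha)$, or
\item[(ii)] $3\alpha+q\beta=\pi$ with $q\in\{0,1,2,3\}$, and $T$ has one of the thirteen
shapes in Table~\ref{tab}.
\end{itemize}
In case {\rm(ii)}, no boundary point of $T$ carries two $\gamma$ angles, and every side
of $T$ contains a $c$ edge.
\end{lemma}

\begin{proof}
The tile angles at the vertices of $T$ add up to $\pi$. If $\alpha$, $\beta$ and $\gamma$
all occurred among them, each would occur once, and $T$ would be similar to $R$. So we may
suppose they are $p$ angles $\alpha$ and $q$ angles $\beta$, with $p\ge q$ and
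$p+q\ge3$. Then
\[ \pi=p\alpha+q\beta,\qquad \gamma=(p-1)\alpha+(q-1)\beta, \]
and $\alpha/\beta$ is irrational because the angles are incommensurable.

At any other vertex of the tiling, suppose there are $x,y,z$ angles
$\alpha,\beta,\gamma$. Their sum is $\sigma\pi$ with $\sigma=1$ or $2$, and comparing
coefficients of $\alpha$ gives
\begin{equation}\label{eq:vertex} x+(p-1)z=\sigma p. \end{equation}
Over all these vertices $\sum z=N$ and $\sum\sigma=N-1$. So $z\ge\sigma+1$ at one of
them, and there \eqref{eq:vertex} gives $p\le\sigma+1\le3$.

Now distribute the $p+q$ angles among the three vertices of $T$, discarding the
distributions in which $T$ has both an angle $\alpha$ and an angle $\beta$. Up to
exchanging $\alpha$ and $\beta$ when $p=q$, this leaves (i) for $p=2$, and the thirteen
listed shapes for $p=3$.

When $p=3$ and $\sigma=1$, equation \eqref{eq:vertex} gives $z\le1$. Every $a$ or $b$
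edge has the $\gamma$ angle of its tile at one end. So a side made of $n$ such edges
would carry $n$ angles $\gamma$ at only $n-1$ points, which is impossible.
\end{proof}

\subsection{Signed perimeters}

Measure directions from one side of $T$. Passing from tile to adjacent tile, we see that
all edge directions lie in the group $G=\Z\alpha+\Z\beta$, which contains $\pi$ and
$\gamma$. Let $\chi:G\to\mathbb C^\times$ be a homomorphism with $\chi(\pi)=-1$. If the
sides of a triangle, taken counterclockwise, have lengths $\ell_i$ and directions
$\theta_i\in G$, put $\Phi=\sum\ell_i\chi(\theta_i)$. Each interior segment of the tiling
is traversed once in each direction, so its contributions cancel:
\begin{equation}\label{eq:add} \Phi(T)=\sum_{\text{tiles }t}\Phi(t). \end{equation}

In case (ii) we use the two homomorphisms
\[ \chi(\alpha)=-\eps^q,\qquad \chi(\beta)=\eps \qquad (\eps=\pm1). \]
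For a triangle with angles $\xi,\eta,\zeta\in G$ and opposite sides $x,y,z$, put
\[ S=\chi(\xi)x+\chi(\eta)y+\chi(\zeta)z. \]
Then $\Phi=\pm S$, because turning the corner $\xi$ multiplies the sign of the direction
by $\chi(\pi-\xi)=\chi(\eta)\chi(\zeta)$. By the triangle inequality, $S\ne0$.

\begin{table}[ht]
\caption{The thirteen shapes with $3\alpha+q\beta=\pi$.}\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{4pt}
$\begin{array}{rlllll}
 & \text{angles of }T & \text{opposite sides} & N & S(T) & S(T)/S(R)\\ \hline
\multicolumn{6}{l}{q=3:\quad c^2=a^2+ab+b^2,\quad S(R)=c-\eps(a-b)}\\
1 & \alpha,\,2\alpha,\,3\beta & c^2,\ c(a+2b),\ 3b(a+b) & 3(a+b)(a+2b)
  & c(a+2b)+\eps(3ab+3b^2-c^2) & 2a+b+\eps c\\
2 & \alpha,\,2\beta,\,2\alpha+\beta & ac,\ b(2a+b),\ c(a+b) & (a+b)(2a+b)
  & b(2a+b+\eps c) & c+\eps a\\
3 & \alpha,\,\alpha,\,\alpha+3\beta & bc,\ bc,\ b(a+2b) & b(a+2b)
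  & -b(a+2b+2\eps c) & -c-\eps(a+b)\\
4 & \alpha,\,\alpha+\beta,\,\alpha+2\beta & ab,\ bc,\ b(a+b) & b(a+b)
  & -\eps b(2a+b+\eps c) & -a-\eps c\\
5 & 2\alpha,\,2\beta,\,\alpha+\beta & a(a+2b),\ b(2a+b),\ c^2 & (a+2b)(2a+b)
  & 3ab & c+\eps(a-b)\\
6 & \alpha+\beta\ \text{(thrice)} & ab,\ ab,\ ab & ab & -3ab & -c-\eps(a-b)\\ \hline
\multicolumn{6}{l}{q=2:\quad (a,b,c)=(mk,\,k^2-m^2,\,k^2),\quad
   S(R)=\eps(b+c)-a=\eps(2k+\eps m)(k-\eps m)}\\
7 & \alpha,\,2\alpha,\,2\beta & c^2,\ c(b+c),\ b(b+2c) & (b+c)(b+2c)
  & b(b+3c) & a+\eps(b+c)\\
8 & \alpha,\,\alpha,\,\alpha+2\beta & bc,\ bc,\ b(b+c) & b(b+c)
  & -b(b+3c) & -a-\eps(b+c)\\
9 & \beta,\,\beta,\,3\alpha & kc,\ kc,\ m(b+2c) & 3k^2-m^2
  & \eps(2k+\eps m)(k-\eps m)^2 & k-\eps m\\
10 & 2\alpha,\,\beta,\,\alpha+\beta & m(b+c),\ kb,\ kc & 2k^2-m^2
  & m(b+c-\eps a) & \eps m\\
11 & \alpha,\,\alpha+\beta,\,\alpha+\beta & mb,\ kb,\ kb & k^2-m^2
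  & -\eps b(2k+\eps m) & -k-\eps m\\ \hline
\multicolumn{6}{l}{q=1:\quad (a,b,c)=(m^2,\,k^2-m^2,\,mk),\quad
   S(R)=c-\eps(a-b)=\eps(k+2\eps m)(k-\eps m)}\\
12 & \alpha,\,\alpha,\,\alpha+\beta & mb,\ mb,\ kb & k^2-m^2
  & -b(k+2\eps m) & -m-\eps k\\ \hline
\multicolumn{6}{l}{q=0:\quad a^2=b^2-bc+c^2,\quad S(R)=\eps(b+c)-a}\\
13 & \alpha,\,\alpha,\,\alpha & bc,\ bc,\ bc & bc & -3bc & -a-\eps(b+c)\\ \hline
\end{array}$
\end{table}

\begin{lemma}\label{lem:table}
In case {\rm(ii)} the unit of length can be chosen so that Table~\ref{tab} holds, with
real numbers $0<m<k$. If the entry in the last column is written $u+\eps v$, then $u$
and $v$ are integers.
\end{lemma}

\begin{proof}
For $q=3$ and $q=0$, the relation among $a,b,c$ is the law of cosines. For $q=2$ we have
$\gamma=(\pi+\alpha)/2$ and $\beta=(\pi-3\alpha)/2$, so $a/c=2\sin(\alpha/2)$ and
$b/c=1-(a/c)^2$. For $q=1$ we have $\gamma=2\alpha$, so $c/a=2\cos\alpha$ and
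$b/a=(c/a)^2-1$. This gives the two parametrizations.

The sides of $T$ are proportional to the values of $s(\theta)=a\sin\theta/\sin\alpha$ at
its angles. We have $s(\alpha)=a$, $s(\beta)=b$, $s(\alpha+\beta)=c$ and
$s(\pi-\theta)=s(\theta)$. The addition formulas give the remaining values:
\begin{align*}
q=3:&\quad s(2\alpha)=\frac{a(a+2b)}c,\quad s(2\beta)=\frac{b(2a+b)}c,\quad
 s(2\alpha+\beta)=a+b,\quad s(3\alpha)=\frac{3ab(a+b)}{c^2};\\
q=2:&\quad s(2\alpha)=\frac{a(b+c)}c,\quad s(3\alpha)=\frac{ab(b+2c)}{c^2}.
\end{align*}
So the sides of $T$ are a constant multiple of those listed. Rescaling the tiling by
$\rho$ multiplies the actual sides by $\rho$, and the listed expressions by $\rho^2$ or
$\rho^{3/2}$. We can therefore make the constant equal to $1$.

In each row $T$ has an angle equal or supplementary to an angle of $R$. Dividing the
products of the sides enclosing these angles gives the ratio of areas, $N$. The column
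$S(T)$ comes from the definition of $S$, and the last column is checked by multiplying
it by $S(R)$.

Finally, by \eqref{eq:add}, $S(T)/S(R)$ is a sum of $N$ terms $\pm1$, for either choice
of $\eps$. So $u+v$ and $u-v$ are integers of the same parity.
\end{proof}

\section{The shape $(\beta,\beta,2\alpha)$}

\begin{theorem}\label{thm:right}
If $\gamma=\pi/2$ and a triangle $T$ with angles $(\beta,\beta,2\alpha)$ is $N$-tiled by
$R$, then $N$ is not a prime greater than $3$.
\end{theorem}

\begin{proof}
Suppose it is. Take $c=1$, so that $a=\cos\beta$ and $b=\cos\alpha$. Then $T$ has sides
$\lambda,\lambda,2\lambda a$, where $2\lambda^2=N$.

Suppose first that the angles are incommensurable. Then $G$ has basis $\pi/2,\beta$, so
for any $\tau\in\mathbb C^\times$ we may take $\chi(\pi/2)=i$ and $\chi(\beta)=\tau$. Put
$\omega=a+ib=e^{i\beta}$, and place the vertices of $T$ at $0$, $2\lambda a$,
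$\lambda\omega$. The triangle with vertices $0,a,\omega$ has $\Phi=\omega-\tau$, and its
reflection in the real axis has $\Phi=\tau^{-1}-\omega^{-1}$. Up to translation, every
tile is one of these two rotated through an element of $G$. Since
$\Phi(T)=\lambda(2a-\tau-\tau^{-1})$, equation \eqref{eq:add} becomes
\[ \lambda(\omega-\tau)+\lambda(\omega^{-1}-\tau^{-1})
   =X(\tau)\,(\omega-\tau)+Y(\tau)\,(\omega^{-1}-\tau^{-1}), \]
where $X=\sum X_n\tau^n$ and $Y=\sum Y_n\tau^n$ are Laurent polynomials over $\Z[i]$.
Cancelling $\omega-\tau$ gives the identity $\omega\tau(X-\lambda)=Y-\lambda$. The
coefficient of $\tau$ gives $\omega(X_0-\lambda)=Y_1$, so
$(\lambda-X_0)(\lambda-\overline{X_0})=|Y_1|^2$. Hence $\lambda$ is an algebraic integer,
and so is $N/2$. But $N$ is odd.

Now suppose the angles are commensurable, and let $F=\Q(\lambda)=\Q(\sqrt{2N})$. Counting
edges on two sides of $T$ gives
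\[ \lambda=xa+yb+z,\qquad 2\lambda a=x'a+y'b+z' \]
with integer coefficients. If $y=0$, the first equation shows that $a$ generates $F$. If
$y\ne0$, eliminating $b$ leaves a linear equation for $a$ over $F$, in which the
coefficient $2\lambda y-x'y+xy'$ of $a$ is irrational, hence nonzero. Then $a,b\in F$,
and they are not both rational. In either case $F$ is generated by the cosine of a
rational multiple of $\pi$. But for $j$ prime to $n$, $\cos(2\pi j/n)$ has degree $2$
only if $\varphi(n)=4$, that is, $n\in\{5,8,10,12\}$. So $F$ is $\Q(\sqrt2)$,
$\Q(\sqrt3)$ or $\Q(\sqrt5)$, whereas $2N$ is squarefree and at least $10$.
\end{proof}

\section{Eight shapes for which $N$ factors}

We use the following remark.
\begin{equation}\label{eq:den}
\text{If $x\in\Q$, $n\in\Z$, $e\in\{1,2,3\}$ and $ex(x+n)\in\Z$, then $x\in\Z$.}
\end{equation}
Indeed, the square of the denominator of $x$ divides $e$.

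\begin{theorem}\label{thm:eight}
In rows $1$--$8$ of Table~\ref{tab}, $N$ is not a prime greater than $3$.
\end{theorem}

\begin{proof}
Suppose it is. It suffices to show that $a,b,c$ are integers. For $\gamma$ is obtuse, so
$\max(a,b)<c<a+b$; this forces $a,b>1$, and then the table displays a proper
factorization of $N$.

\emph{Rows 7 and 8.} By Lemma~\ref{lem:table}, $a$ and $w=b+c$ are integers. Since
$N=w^2\pm wc$, the number $wc$ is an integer, and $c$ is rational. Also $2c^2=a^2+wc$. By
\eqref{eq:den}, $c$ is an integer, and hence so is $b$.

\emph{Rows 1--6.} By Lemma~\ref{lem:table}, $c$ and the following number $L$ are
integers.
\[
\begin{array}{c|cccc}
\text{row} & 1 & 2,\ 4 & 3 & 5,\ 6\\ \hline
L & 2a+b & a & a+b & a-b\\
c^2-L^2 & 3a(a-L) & b(b+L) & b(b-L) & 3b(b+L)
\end{array}
\]
By \eqref{eq:den}, it is now enough to show that $b$ is rational. In rows 1, 2 and 3 this
follows from the respective identities
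\[ N=3c^2+3Lb,\qquad N=c^2+L(2b+L),\qquad N=c^2+L(2b-L). \]
In the other rows we write a side of $T$ as $xa+yb+zc$, with integers $x,y\ge0$ and
$z\ge1$ (Lemma~\ref{lem:shapes}). In row 4, the side $ab$ gives $(L-y)b=xL+zc>0$.

In rows 5 and 6 we may assume $L>0$, by symmetry. In row 5, the side
$b(2a+b)=c^2-L^2-Lb$ shows that $(x+y+L)b$ is an integer. In row 6, a side gives
$N=(x+y)b+xL+zc$, so $b$ is rational unless $x=y=0$. In that event $c$ divides $N$. As
$c^2=3N+L^2$, we get $c=N$, then $N\mid L$, and then $N^2\mid 3N$, which is false.
\end{proof}

\section{Three shapes with short sides}

\begin{theorem}\label{thm:three}
In rows $11$--$13$ of Table~\ref{tab}, $N$ is not a prime greater than $3$.
\end{theorem}

\begin{proof}
Suppose it is. In each row we shall see that $a<c$ and $a/b\notin\Z$. It follows that
\begin{equation}\label{eq:a}
\text{a set of tile edges of total length $a$ consists of a single $a$ edge.}
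\end{equation}

\emph{Rows 11 and 12.} By Lemma~\ref{lem:table}, $m$ and $k$ are integers. Since
$k^2-m^2$ is prime, $k=m+1$ and $b=m+k$. Thus $b>1$ is prime to $a$, and $a<c$, so
\eqref{eq:a} holds. In both rows the equal sides of $T$ have length $a+c$. Each contains
a $c$ edge, so by \eqref{eq:a} neither contains a $b$ edge. But an angle $\alpha$ of $T$
is filled by one tile, whose $b$ edge lies on the boundary. This excludes row 11. In row
12 it puts two $b$ edges on the base, which has length $kb=a+b+c$ and also contains a $c$
edge. That contradicts \eqref{eq:a}.

\emph{Row 13.} Here $\alpha=\pi/3$, and the roles of $\beta$ and $\gamma$ are symmetric.
So we may assume $b<a<c$, and the last sentence of Lemma~\ref{lem:shapes} holds for
$\beta$ and $b$ as well. The numbers $a$ and $w=b+c$ are integers, and
$(w-a)(w+a)=3bc=3N$. The perimeter $w+a$ of a tile is less than the perimeter $3N$ of
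$T$, so $w+a=N$. If $a/b$ were an integer, then $b$ and $c$ would be rational roots of
$x^2-wx+N$, hence equal to $1$ and $N$, although $w<N$. So \eqref{eq:a} holds.

Each side of $T$ has length $N=a+b+c$ and contains a $b$ edge and a $c$ edge. Hence it
consists of one edge of each kind. The $a$ edge is the middle one, since the corner tiles
have their $b$ and $c$ edges on the boundary. The $a$ edge of a corner tile has both ends
on the boundary, so by \eqref{eq:a} it is also the $a$ edge of a second tile. At one of
its ends, these two tiles meet the tile on a middle edge. Each of the three has an angle
$\beta$ or $\gamma$ there. But a boundary point carries at most one of each.
\end{proof}

\section{Stacks of parallelograms}\label{sec:stacks}

In this section and the next, $3\alpha+2\beta=\pi$, the ratio $\alpha/\beta$ is
irrational, and
\[ (a,b,c)=(mk,\ k^2-m^2,\ k^2)\qquad\text{with coprime integers } 0<m<k. \]
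Thus $a<c$, and $\gamma=2\alpha+\beta$ is obtuse. Since $\alpha$ and $\beta$ are
independent, a sector of angle $\beta$ can be filled only by one tile with its $\beta$
angle. Since $k$ divides $a$ and $c$ and is prime to $b$,
\begin{equation}\label{eq:b}
\text{if $0<n<k$, tile edges of total length $\equiv nb \pmod k$ include at least $n$
edges $b$.}
\end{equation}

Let $T$ be tiled by $R$ and have angle $\beta$ at $A$. We use oblique coordinates with
origin $A$ and unit vectors along the two sides at $A$, and call those directions east
and north.

\begin{definition}
A \emph{brick} is a union of two tiles with a common $b$ edge that has the form
$[x,x+a]\times[y,y+c]$ or $[x,x+c]\times[y,y+a]$. A \emph{stack} is a union of bricks,
possibly empty, that contains $[0,x]\times[0,y]$ whenever it contains $(x,y)$.
\end{definition}

\begin{definition}
A tile $t$ is \emph{wide} at a point $D$ if one of the following holds:
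\begin{itemize}
\item[(a)] $D$ is interior to an edge of $t$;
\item[(b)] $D$ is an end of the $b$ edge of $t$, and another tile $t'$ has an edge that
overlaps this $b$ edge and has $D$ in its interior;
\item[(c)] $t$ and another tile $t'$ have a common $b$ edge, and both have their $\gamma$
angle at $D$.
\end{itemize}
\end{definition}

In case (a), $t$ covers an angle $\pi$ at $D$. In cases (b) and (c), $t$ and $t'$
together cover more than $\pi$.

\begin{lemma}[Corner lemma]\label{lem:corner}
Suppose $T$ is not similar to $R$. Then each side of $T$ at $A$ begins with a segment
$AE$ made of $a$ and $c$ edges, with $|AE|\ge ka$. If $|AE|=ka$, then the last tile on
$AE$ has its $\gamma$ angle at $E$.
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7,xslant=0.3,font=\footnotesize]
\foreach \x/\y in {0/0,2/0,4/0,0/1,2/1,4/1,0/2,2/2}
  {\draw[fill=gray!20] (\x,\y) rectangle (\x+2,\y+1); \draw[gray] (\x,\y+1)--(\x+2,\y);}
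\foreach \x in {0,1}
  {\draw[fill=gray!20] (\x,3) rectangle (\x+1,5); \draw[gray] (\x,5)--(\x+1,3);}
\draw (0,7.4)--(0,0)--(9,0);
\draw[very thick] (0,7)--(1,5) (2,4)--(6,2) (6,1)--(8,0);
\node at (0.35,5.5) {$t_0$}; \node at (2.5,3.33) {$t_1$};
\node at (4.5,2.33) {$t_2$}; \node at (6.5,0.33) {$t_3$};
\node[below] at (0,0) {$A$}; \node[below] at (8,0) {$E$};
\node[left] at (0,5) {$C_0$}; \node[below] at (6,0) {$C_3$};
\node[above right] at (2,5) {$D_1$}; \node[above right] at (4,3) {$D_2$};
\node[above right] at (6,2) {$Q=D_3$}; \node[above right] at (2,3.9) {$P$};
\end{tikzpicture}
\caption{Notation for Lemma~\ref{lem:corner} (schematic). There are three chains, and two
breaks, $D_1$ and $D_3$.}\label{fig}
\end{figure}

\begin{proof}
We treat the side running east. Let $\Sigma$ be a maximal stack. The rest of the quadrant
is bounded by a staircase (Figure~\ref{fig}). It comes down the $y$-axis to $C_0$, runs
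east to $D_1$, south to $C_1$, and so on, and leaves $C_r$ along the $x$-axis. If
$\Sigma$ is empty, then $r=0$ and $C_0=A$. Otherwise each $C_i$ has a point of $\Sigma$
due east or due north of it. So no $C_i$ lies on the third side of $T$.

The sector of angle $\beta$ at $C_i$ is therefore filled by one tile $t_i$. Its $b$ edge
is $P_iQ_i$, with $P_i$ north and $Q_i$ east of $C_i$. Call $D_i$ a \emph{break} unless
$Q_{i-1}=D_i=P_i$ and the $b$ edges of $t_{i-1}$ and $t_i$ are collinear. The breaks cut
the sequence $t_0,\dots,t_r$ into \emph{chains}, and there is one more chain than there
are breaks. The tiles of a chain are translates of one another.

\emph{At a break $D_i$, the tiles $t_{i-1}$ and $t_i$ are not both wide.} Suppose they
are. Each of them, with its partner $t'$ if it has one, covers at least $\pi$ of the
angle $2\pi-\beta$ outside $\Sigma$ at $D_i$. So some tile is counted twice. The tile
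$t_i$ is not the partner of $t_{i-1}$, since the $b$ edge of $t_{i-1}$ would run
northwest from $D_i$, and no point of $t_i$ is farther west than $D_i$. Symmetrically,
$t_{i-1}$ is not the partner of $t_i$. So they have the same partner $t'$. Then case (c)
holds for both, or case (b) holds for both, according as $D_i$ is or is not a vertex of
$t'$. Either way the two $b$ edges end at $D_i$ and lie along a single edge of $t'$. So
$D_i$ is not a break, a contradiction.

Since chains outnumber breaks, there is a chain $t_i,\dots,t_j$ such that $t_i$ is not
wide at $D_i$ (or $i=0$) and $t_j$ is not wide at $D_{j+1}$ (or $j=r$). Let $n$ be its
number of tiles, and put $P=P_i$, $Q=Q_j$, so that $|PQ|=nb$.

Because (a) fails, all the $a$ and $c$ edges of this chain lie on the staircase.
Moreover $t_j$ is not wide at $Q$: either $Q=D_{j+1}$, or the staircase is straight at
$Q$ and leaves only an angle $\pi$ there. Likewise $t_i$ is not wide at $P$.

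\emph{We have $n\ge k$.} Suppose $n<k$. The segment $PQ$ does not lie along the third
side of $T$, since $T$ is not similar to $R$. So there are tiles on its far side. Because
(b) fails at $P$ and at $Q$, their edges partition $PQ$. By \eqref{eq:b} these are $n$
edges $b$, so each tile of the chain shares its $b$ edge with a tile across $PQ$.

The tiles of the chain are translates, so either $t_i$ has its $\gamma$ angle at $P$, or
$t_j$ has its $\gamma$ angle at $Q$. Because (c) fails, the neighbor of that tile has its
$\gamma$ angle at the opposite end of their common edge. The two tiles therefore form a
brick. Its west and south sides lie on the staircase, so adding it to $\Sigma$ gives a
larger stack. This contradiction proves $n\ge k$.

Now put $E=Q_r$. The segment $AE$ consists of sides of bricks followed by $C_rQ_r$, so it
is made of $a$ and $c$ edges. The $x$-coordinates of $P$ and $Q$ differ by $na$ or $nc$,
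and $Q$ is strictly farther west than $E$ unless $j=r$. Hence $|AE|\ge ka$. If equality
holds, then $j=r$ and $C_rE$ is the $a$ edge of $t_r$. This tile has its $\beta$ angle at
$C_r$, so it has its $\gamma$ angle at $E$.
\end{proof}

\section{The shape $(\beta,\beta,3\alpha)$}

\begin{theorem}\label{thm:iso}
With $R$ as in Section~\ref{sec:stacks}, the triangle with angles $(\beta,\beta,3\alpha)$
and base $m(b+2c)$ cannot be tiled by $R$. Consequently, in row $9$ of Table~\ref{tab},
$N$ is not squarefree.
\end{theorem}

\begin{proof}
Suppose there is a tiling. The base $AA'$ has length $mb+2ka$, so by \eqref{eq:b} it
contains at least $m$ edges $b$. Lemma~\ref{lem:corner} gives segments $AE$ and $E'A'$ of
the base, each of length at least $ka$, that contain no $b$ edge. All the $b$ edges lie
between these two segments. Hence $|AE|=|E'A'|=ka$, and $EE'$ consists of exactly $m$
edges $b$.

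Each of the $m$ tiles on $EE'$ has its $\gamma$ angle at one of the $m+1$ endpoints of
those edges. By the lemma, so do the last tiles on $AE$ and on $A'E'$. Two of these $m+2$
obtuse angles are at the same point of the base, which is impossible.

In row 9, $m$ and $k$ are integers by Lemma~\ref{lem:table}. If $N=3k^2-m^2$ were
squarefree they would be coprime, and we have just excluded that.
\end{proof}

\section{The shape $(2\alpha,\beta,\alpha+\beta)$}\label{sec:tri}

\begin{theorem}\label{thm:tri}
In row $10$ of Table~\ref{tab}, $N$ is not squarefree.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:table}, $m$ is an integer. Then so is $2k^2=N+m^2$, and $b,c$ are
rational. Write the side $kc$ as $xa+yb+zc$, with integers $x,y\ge0$ and $z\ge1$. Then
$k(c-xm)=yb+zc>0$. So $k$ is rational, and it is an integer by \eqref{eq:den}.

If $N$ is squarefree, then $m$ and $k$ are coprime. Take a triangle with sides
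$ka,kb,kc$, cut into $k^2$ tiles by parallels to its sides. As in \cite{BR}, attach it to
$T$ along the side $kb$, with its angle $\gamma$ next to the angle $\alpha+\beta$ of $T$.
The result is a tiled triangle with angles $(\beta,\beta,3\alpha)$ and base
$m(b+c)+ka=m(b+2c)$. This contradicts Theorem~\ref{thm:iso}.
\end{proof}

\section{The prime case of Erd\H{o}s problem 634}

\begin{theorem}\label{thm:main}
Let $T$ be $N$-tiled by $R$, where $N>3$ is prime. Then $T$ is similar to $R$, and both
are right triangles with legs in the ratio $e:f$, for positive integers $e,f$ with
$e^2+f^2=N$. In particular $N\equiv1\pmod4$.
\end{theorem}

\begin{proof}
Suppose $T$ is not similar to $R$. If the angles of $R$ are incommensurable, then
Theorems \ref{thm:right}, \ref{thm:eight}, \ref{thm:three}, \ref{thm:iso} and
\ref{thm:tri} exclude every shape allowed by Lemma~\ref{lem:shapes}. If they are
commensurable, then Theorems \ref{thm:comm} and \ref{thm:right} leave only an equilateral
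$T$ and a tile with sides $1,1,\sqrt3$. The side of $T$ is then $x+y\sqrt3$ with integers
$x,y$, and $N=(x+y\sqrt3)^2$. So $xy=0$, and $N$ is $x^2$ or $3y^2$, neither of which is
a prime greater than $3$.

Thus $T$ is similar to $R$, and only the last alternative of Theorem~\ref{thm:rep} is
possible. An odd sum of two squares is congruent to $1$ modulo $4$.
\end{proof}

\begin{corollary}
The primes $N$ for which some triangle has an $N$-tiling are $2$, $3$, and those
congruent to $1$ modulo $4$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} there are no others. The constructions are classical. For
$N=2$, bisect an isosceles triangle. For $N=3$, join the center of an equilateral
triangle to its vertices. A prime $N\equiv1\pmod4$ equals $e^2+f^2$ by Fermat's theorem.
In a right triangle with legs $e$ and $f$, the altitude from the right angle produces two
similar triangles with hypotenuses $e$ and $f$. Parallels to their sides cut them into
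$e^2$ and $f^2$ triangles of the same shape, each with hypotenuse $1$.
\end{proof}

\section{Summary}

We have derived the theorem of Beeson and Ro\c{s}u from Theorems \ref{thm:rep} and
\ref{thm:comm} with two tools. The signed perimeter supplies the integers on which the
arithmetic depends, so a general rationality theorem is not needed. The corner lemma
supplies the geometry for the two difficult shapes. For those shapes it also recovers the
stronger conclusion of \cite{BR} that $N$ is never squarefree. Unlike the proof in
\cite{BR}, this one has not been formalized.

\begin{thebibliography}{99}
\bibitem{Beq} M.~Beeson, \emph{Tiling an equilateral triangle}, arXiv:1812.07014.
\bibitem{Biso} M.~Beeson, \emph{Tilings of an isosceles triangle}, arXiv:1206.1974.
\bibitem{B3} M.~Beeson, \emph{Triangle tiling: the case $3\alpha+2\beta=\pi$},
arXiv:1206.2229.
\bibitem{BR} M.~Beeson and G.~Ro\c{s}u, \emph{Tiling a triangle into a prime number of
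congruent triangles}, arXiv:2607.23453.
\bibitem{BZ} M.~Beeson and Y.~X.~Zhang, \emph{Rationality of certain triangle tilings},
arXiv:2604.01314.
\bibitem{Bon} V.~Bonfioli, manuscript posted 27 June 2026, Theorem 42, as cited in
\cite{BR}.
\bibitem{HG} H.~Hadwiger and P.~Glur, \emph{Zerlegungsgleichheit ebener Polygone},
Elem. Math. \textbf{6} (1951), 97--106.
\bibitem{L95} M.~Laczkovich, \emph{Tilings of triangles}, Discrete Math. \textbf{140}
(1995), 79--94.
\bibitem{L12} M.~Laczkovich, \emph{Tilings of convex polygons with congruent triangles},
Discrete Comput. Geom. \textbf{48} (2012), 330--372.
\bibitem{SWW} S.~L.~Snover, C.~Waiveris and J.~K.~Williams, \emph{Rep-tiling for
triangles}, Discrete Math. \textbf{91} (1991), 193--200.
\bibitem{Z} Y.~X.~Zhang, \emph{Tiling triangles with $2\pi/3$ angles}, arXiv:2512.22696.
\end{thebibliography}

\end{document}
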